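\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newcommand{\NP}{${\cal NP}$}

\begin{document}
\title{Out-degree bounded $2$-partitions of regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of splitting an $r$-regular digraph into two parts that induce maximum out-degree at most $k_1$ and $k_2$, where $k_1\le k_2$. We show that there is a threshold $\rho(k_1,k_2)$ such that the partition always exists for $r\le\rho$, while deciding its existence is \NP-complete for $r>\rho$. The only exceptions are $k_1=k_2=0$ and $(k_1,k_2,r)=(1,1,2)$, which are polynomial. We apply this to two problems of Bang-Jensen, Bessy, Havet and Yeo. For $r=k_2+1$ and $k_1<k_2$, the problem is \NP-complete if $k_1$ is below a value of order $\log k_2$, and trivial otherwise. For $k_1=k_2=k\ge1$ and $r=k+2$, it is \NP-complete up to some value of $k$ between $2$ and $9$, and trivial beyond it. We also prove that majority $2$-colouring is \NP-complete on $r$-regular digraphs for every $r\ge3$.

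\medskip\noindent{\bf Keywords:} $2$-partition, maximum out-degree, regular digraph, majority colouring, complexity jump.
\end{abstract}

\section{Introduction}

A {\bf $(k_1,k_2)$-partition} of a digraph $D$ is a partition $(V_1,V_2)$ of its vertex set, with empty parts allowed, in which every vertex of $V_i$ has at most $k_i$ out-neighbours in $V_i$. Throughout, $0\le k_1\le k_2$. For undirected graphs, Lov\'asz proved the following.

\begin{theorem}[\cite{lovasz}]
Every graph of maximum degree at most $k_1+k_2+1$ has a $2$-partition whose parts induce maximum degree at most $k_1$ and $k_2$.
\end{theorem}

Nothing similar holds for out-degrees. Thomassen \cite{thomassen85} constructed, for every $r$, an $r$-out-regular digraph with no even cycle, and such a digraph has no $(r-1,r-1)$-partition. Bang-Jensen, Bessy, Havet and Yeo \cite{reducing} determined the complexity for $r$-out-regular digraphs. The problem is \NP-complete when $k_1<k_2<r$ and when $1\le k_1=k_2\le r-2$, and polynomial otherwise. See \cite{bipartite} for the equivalent formulation in terms of the arcs between the two parts.

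As noted in \cite{reducing}, the digraphs used in those reductions are far from being in-regular. A digraph is {\bf $r$-regular} if all its in-degrees and out-degrees equal $r$. We consider the following problem for fixed $k_1,k_2,r$.

\begin{problem}[\sc $r$-regular $(k_1,k_2)$-partition]~\\
\underline{Input}: An $r$-regular digraph $D$.\\
\underline{Question}: Does $D$ have a $(k_1,k_2)$-partition?
\end{problem}

Problems 6.2 and 6.3 of \cite{reducing} ask for its complexity at the two smallest degrees for which the out-regular version is hard: $r=k_2+1$ with $k_1<k_2$, and $r=k+2$ with $k_1=k_2=k$. We know of no earlier answer to either.

Two cases are known to be polynomial. The case $k_1=k_2=0$ is bipartiteness. The case $(k_1,k_2,r)=(1,1,2)$ reduces to finding even cycles \cite{reducing,rst}. Our main result, proved in Sections~\ref{sec:reg} and~\ref{sec:hard}, shows that every other case is either trivial or hard.

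\begin{theorem}\label{thm:main}
Let $k_2\ge1$. There is an integer $\rho=\rho(k_1,k_2)$ with $k_2\le\rho\le k_1+k_2$ such that the following hold.
\begin{itemize}
\item[(a)] If $r\le\rho$, then every $r$-regular digraph has a $(k_1,k_2)$-partition.
\item[(b)] If $r>\rho$ and $(k_1,k_2,r)\ne(1,1,2)$, then {\sc $r$-regular $(k_1,k_2)$-partition} is \NP-complete.
\end{itemize}
\end{theorem}

A jump of this kind was found for satisfiability with few occurrences per variable by Kratochv\'\i l, Savick\'y and Tuza \cite{kst}. We borrow their idea of turning a minimal negative instance into a forcing gadget.

In Section~\ref{sec:unequal} we estimate $\rho$ when $k_1$ is small compared with $k_2$, which gives the answer to the first problem.

\begin{theorem}\label{thm:first}
For every $k_2\ge1$ there is an integer $f(k_2)\ge1$ with the following property. Let $k_1<k_2$ and $r=k_2+1$. Then {\sc $r$-regular $(k_1,k_2)$-partition} is \NP-complete if $k_1<f(k_2)$, and all its instances are positive if $k_1\ge f(k_2)$. Moreover,
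\[
\tfrac12\log_2r-2\log_2\log_2(2r+1)-1<f(k_2)\le 2e\ln r+5 .
\]
\end{theorem}

Section~\ref{sec:equal} deals with the second problem.

\begin{theorem}\label{thm:second}
There is an integer $\kappa$ with $2\le\kappa\le9$ such that {\sc $(k+2)$-regular $(k,k)$-partition} is \NP-complete for $1\le k\le\kappa$, and all its instances are positive for $k>\kappa$.
\end{theorem}

We do not determine $f$ or $\kappa$ exactly. In particular, for the seven values $3\le k\le9$ we do not know which of the two alternatives holds.

A {\bf majority $2$-colouring} \cite{kreutzer} is a $2$-colouring in which every vertex shares its colour with at most half of its out-neighbours. Deciding whether one exists is \NP-complete for $3$-out-regular digraphs \cite{reducing}. In Section~\ref{sec:equal} we prove the same for $r$-regular digraphs, for every $r\ge3$. The last section lists some open questions.

\section{Notation}

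Digraphs are finite and have no loops or parallel arcs, but they may have $2$-cycles. Cycles and paths are directed. We write $N^+[v]$ for the set consisting of $v$ and its out-neighbours. A digraph is {\bf $r$-bounded} if all its in-degrees and out-degrees are at most $r$.

We identify a $2$-partition $(V_1,V_2)$ with the colouring $c$ that gives colour $i$ to the vertices of $V_i$. A vertex $v$ is {\bf happy} if at most $k_{c(v)}$ of its out-neighbours have colour $c(v)$. A colouring is {\bf good} if all vertices are happy, that is, if it is a $(k_1,k_2)$-partition. From now on $k_2\ge1$.

Our reductions are from 3-SAT and from {\sc Monotone Not-all-equal-3-SAT}. In the latter, each clause consists of three unnegated variables and must contain both a true and a false one. Both problems are \NP-complete \cite{schaefer}.

We use the Local Lemma in its lopsided form.

\begin{lemma}[\cite{erdosspencer}, see also \cite{alonspencer}]\label{lem:lll}
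Let $\cal A$ be a finite family of events. Suppose that each $A\in\cal A$ has a set $\Gamma(A)\subseteq\cal A$ of at most $\Delta$ events such that
\[
\Pr(A\mid\mbox{no event of ${\cal S}$ occurs})\le p
\]
for every ${\cal S}\subseteq{\cal A}\setminus(\Gamma(A)\cup\{A\})$ for which the conditioning is defined. If $ep(\Delta+1)\le1$, then with positive probability no event of $\cal A$ occurs.
\end{lemma}

\section{From $r$-bounded to $r$-regular digraphs}\label{sec:reg}

We first show that regularity is no more restrictive than a bound on the degrees.

\begin{lemma}\label{lem:reg}
Let $r\ge2$. Given an $r$-bounded digraph $D$, one can construct in polynomial time an $r$-regular digraph $D'$ that has a good colouring if and only if $D$ has one.
\end{lemma}

\begin{proof}
We build a gadget $A$ from two pieces. The first is the complete bipartite digraph with two sides of size $r$ and all arcs in both directions, with one arc $xa$ removed. The second consists of a set $Y$ of $r-1$ vertices, a set $Z$ of $r$ vertices, all arcs in both directions between $Y$ and $Z$, and a path with vertex set $Z$, say from $z$ to $b$. We join the pieces by the arc $xz$. All in-degrees and out-degrees of $A$ equal $r$, except that $d^-(a)=d^+(b)=r-1$.

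For $i\in\{1,2\}$, give colour $i$ to the side containing $a$ and colour $3-i$ to the other side. Give colour $1$ to $Y$ and colour $2$ to $Z$. No arc joins two vertices of colour $1$, and each vertex of colour $2$ has at most one out-neighbour of colour $2$. As $k_2\ge1$, this colouring is good. Since $b$ has colour $2$ and has no out-neighbour of colour $2$ in $A$, it stays happy when it receives one more out-neighbour of either colour.

We have $\sum_u(r-d^+_D(u))=\sum_v(r-d^-_D(v))$. So there is a list of pairs $(u,v)$ in which each vertex $w$ occurs $r-d^+_D(w)$ times as first entry and $r-d_D^-(w)$ times as second entry. For each pair, add a new copy of $A$ and the arcs $ua$ and $bv$. The resulting digraph $D'$ is $r$-regular.

A good colouring of $D'$ restricts to a good colouring of $D$. Conversely, a good colouring $c$ of $D$ extends to $D'$: colour the copy of $A$ belonging to $(u,v)$ as above, with $i=3-c(u)$.
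\end{proof}

\begin{proposition}\label{prop:sum}
There is a $(k_1+k_2+1)$-regular digraph with no good colouring.
\end{proposition}

\begin{proof}
Take the complete digraph on $k_1+k_2+3$ vertices and delete the arcs of a hamiltonian cycle $C$. Suppose that $(V_1,V_2)$ is a $(k_1,k_2)$-partition. Both parts are non-empty, because the out-degree exceeds $k_2$. So each $V_i$ contains a vertex whose successor on $C$ lies in the other part. This vertex dominates the rest of $V_i$, whence $|V_i|\le k_i+1$. Thus $|V_1|+|V_2|\le k_1+k_2+2$, a contradiction.
\end{proof}

Define $\rho(k_1,k_2)$ to be the largest $r$ such that every $r$-bounded digraph has a good colouring. Colouring all vertices $2$ shows that $\rho\ge k_2$, and Proposition~\ref{prop:sum} gives $\rho\le k_1+k_2$. Theorem~\ref{thm:main}(a) holds by definition. By Lemma~\ref{lem:reg}, we have $r\le\rho$ if and only if every $r$-regular digraph has a good colouring.

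\section{\NP-completeness of {\sc $r$-regular $(k_1,k_2)$-partition} when $r>\rho$}\label{sec:hard}

In this section we fix $r>\rho$, so that $r\ge k_2+1\ge2$. The problem is clearly in \NP. By Lemma~\ref{lem:reg}, it suffices to prove hardness for $r$-bounded digraphs.

\begin{lemma}\label{lem:crit}
There is an $r$-bounded digraph $H$ that has a good colouring and has two distinct vertices $u,v$ with $d^+(u)<r$ and $d^-(v)<r$, such that in every good colouring $c$ of $H$ we have $c(u)=c(v)$ and $u$ has exactly $k_{c(u)}$ out-neighbours of its own colour.
\end{lemma}

\begin{proof}
Among the $r$-bounded digraphs with no good colouring, let $G$ be one with the fewest arcs. Choose an arc $uv$ of $G$ and put $H=G-uv$. Then $H$ has a good colouring. A good colouring of $H$ violating the conclusion would be good for $G$.
\end{proof}

The digraph $H$ depends only on $k_1,k_2,r$, so it has constant size. To {\bf attach} $H$ to a vertex $x$ is to add a new copy of $H$ and the arc $ux$. In every good colouring we then have $c(v)=c(u)\ne c(x)$. Conversely, any good colouring of $H$ with $c(u)\ne c(x)$ makes all vertices of the copy happy.

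We say that $H$ is {\bf flexible} if $u$ takes both colours in good colourings of $H$. If so, we can attach $H$ to $x$, and then attach a second copy to the vertex $v$ of the first. We call the vertex $v$ of the second copy a {\bf clone} of $x$. It has the following properties.
\begin{itemize}
\item In every good colouring, the clone has the colour of $x$.
\item For either colour of $x$, the two copies can be coloured so that all their vertices are happy.
\item Making a clone raises the in-degree of $x$ by one, and the clone has in-degree less than $r$.
\end{itemize}

\subsection{The case $k_1=k_2$}

\begin{lemma}\label{lem:sym}
If $k_1=k_2=k$ and $r\ge k+2$, then it is \NP-hard to decide whether an $r$-bounded digraph has a good colouring.
\end{lemma}

\begin{proof}
Exchanging the two colours shows that $H$ is flexible.

To {\bf link} two distinct vertices $x,x'$, we add a vertex $y$, $k$ clones of $y$, and arcs from $y$ to these clones and to $x$ and $x'$. The vertex $y$ has in-degree $k$ and out-degree $k+2\le r$. It is happy exactly when both $x$ and $x'$ have colour $3-c(y)$. So the new vertices can all be made happy if and only if $c(x)=c(x')$. A link adds one arc entering each of $x$ and $x'$.

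Let $\cal F$ be an instance of {\sc Monotone Not-all-equal-3-SAT}. Create one vertex for each occurrence of a variable, and link consecutive occurrences of the same variable. For each clause, with occurrence vertices $x,x',x''$, add a vertex $y$, $k-1$ clones of $y$, and arcs from $y$ to these clones and to $x$ and $x'$. Then link $y$ and $x''$.

Each occurrence vertex has out-degree $0$ and in-degree at most $3\le r$. Each clause vertex has in-degree $k$ and out-degree $k+1$. Hence the digraph is $r$-bounded. The links force all occurrences of a variable to have the same colour, and they force $c(y)=c(x'')$. The clause vertex $y$ is then happy if and only if $x,x',x''$ do not all have the same colour. Thus a good colouring exists if and only if $\cal F$ is a positive instance.
\end{proof}

\subsection{The case $k_1<k_2$}

For $j\in\{1,2\}$, a {\bf $j$-pin} is an $r$-bounded digraph $F$ with a vertex $w$ of out-degree less than $r$ that has the following property. After adding an arc from $w$ to a vertex $x$ outside $F$, the vertices of $F$ can all be made happy if and only if $c(x)=j$. When we add a new copy of $F$ and the arc $wx$, we say that $x$ is {\bf pinned to $j$}. This adds one arc entering $x$.

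\begin{lemma}\label{lem:pin}
If $k_1<k_2$, then there are a $1$-pin and a $2$-pin.
\end{lemma}

\begin{proof}
We first find one pin. If $H$ is not flexible, then $u$ has the same colour $i$ in all good colourings of $H$, and $H$ is a $(3-i)$-pin with $w=u$. If $H$ is flexible, take a vertex $w$, $k_2$ clones of $w$, and arcs from $w$ to these clones. The vertex $w$ has in-degree and out-degree $k_2<r$, and it has $k_2>k_1$ out-neighbours of its own colour. With the extra arc $wx$, it is therefore happy exactly when $c(w)=2$ and $c(x)=1$. So we have a $1$-pin.

Now suppose that we have a $j$-pin. Take a vertex $w$ with $k_j<r$ new out-neighbours, and pin all these $k_j+1$ vertices to $j$. Their in-degrees are at most $2\le r$. The result is a $(3-j)$-pin.
\end{proof}

\begin{lemma}\label{lem:asym}
If $k_1<k_2$, then it is \NP-hard to decide whether an $r$-bounded digraph has a good colouring.
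\end{lemma}

\begin{proof}
Let $x_1,\dots,x_m$ be distinct vertices, where $1\le m\le k_j+1$. A {\bf $j$-gate} on them is a new vertex $y$ with arcs to $x_1,\dots,x_m$ and to $k_j+1-m$ new vertices that are pinned to $j$. It has out-degree $k_j+1\le r$. We reduce from 3-SAT, reading colour $1$ as true.

\medskip\noindent{\bf Case 1: $k_1\ge1$.} Here $k_2\ge2$ and $r\ge3$. A $j$-gate that is itself pinned to $j$ is happy if and only if $x_1,\dots,x_m$ do not all have colour $j$. We can therefore impose this constraint for $m=2$ with either $j$, and for $m=3$ with $j=2$. Each constraint adds one arc entering each vertex involved.

We limit the in-degrees with a cycle of implications, as in \cite{tovey}. For a variable with $\ell\ge1$ occurrences, create vertices $p_1,q_1,\dots,p_\ell,q_\ell$. For each $h$, require that $p_h,q_h$ are not both coloured $1$, and that $q_h,p_{h+1}$ are not both coloured $2$, with indices modulo $\ell$. These constraints hold exactly when all the $p_h$ have one colour and all the $q_h$ have the other.

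Represent the $h$th occurrence by $p_h$ if it is unnegated and by $q_h$ otherwise. For each clause, require that its three representatives are not all coloured $2$. The vertices $p_h,q_h$ have in-degree at most $3$, so the digraph is $r$-bounded. It has a good colouring if and only if the formula is satisfiable.

\medskip\noindent{\bf Case 2: $k_1=0$.} Let $y$ be a $2$-gate with $m\in\{1,2\}$. If all the $x_h$ have colour $2$, then $y$ has $k_2+1$ out-neighbours of colour $2$ and none of colour $1$, so it is happy exactly with colour $1$. Otherwise $y$ has an out-neighbour of colour $1$ and at most $k_2$ of colour $2$, so it is happy exactly with colour $2$. Thus $y$ computes NOT when $m=1$ and NOR when $m=2$.

Write the formula as a circuit of NOT and NOR gates. By inserting trees of double negations, we may assume that the two inputs of each NOR gate are distinct and that each variable or gate feeds at most two gates. The circuit has polynomial size. Represent the variables by vertices of out-degree $0$ and the gates by $2$-gates, and pin the output to $1$. Since $r\ge2$, the digraph is $r$-bounded. It has a good colouring if and only if the formula is satisfiable.
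\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Lemmas~\ref{lem:reg}, \ref{lem:sym} and~\ref{lem:asym} cover all cases except $k_1=k_2=k\ge2$ with $r=k+1$. As observed in \cite{reducing}, this case cannot occur when $r>\rho$. Indeed, each connected component of a $(k+1)$-regular digraph is strong. Thomassen \cite{thomassen92} proved that a strong digraph with all in-degrees and out-degrees at least $3$ has an even cycle. In each component, colour such a cycle alternately. Then repeatedly take an uncoloured vertex with a coloured out-neighbour and give it the opposite colour. In the end every vertex has an out-neighbour of the other colour, so the colouring is good. Hence $\rho(k,k)\ge k+1$.
\end{proof}

\section{Locating the threshold when $k_1<k_2$}\label{sec:unequal}

We obtain partitions from a biased random colouring.

\begin{proposition}\label{prop:upper}
Let $r>k_2$ and $L=\ln(2er^2)$. Then $r\le\rho(k_1,k_2)$ if one of the following holds:
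\begin{itemize}
\item[(a)] $r=k_2+1$ and $k_1+1\ge eL$;
\item[(b)] $r\le k_1+k_2-2\sqrt{3k_1L}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $D$ be $r$-regular. Give each vertex colour $1$ independently with probability $\mu/r$, where $\mu$ is chosen below, and colour $2$ otherwise. Let $X_v$ be the number of out-neighbours of $v$ of colour $1$. If $r-k_2\le X_v\le k_1$, then $v$ is happy whatever its colour. The event that this fails shares underlying random choices with at most $r(r-1)$ other such events. By Lemma~\ref{lem:lll}, it is enough to bound both $\Pr(X_v<r-k_2)$ and $\Pr(X_v>k_1)$ by $e^{-L}=1/(2er^2)$. We use the Chernoff bounds.

In case (a), take $\mu=L<r$ and put $t=k_1+1\ge e\mu$. Then $\Pr(X_v=0)\le e^{-\mu}$ and $\Pr(X_v\ge t)\le e^{-\mu}(e\mu/t)^t\le e^{-\mu}$.

In case (b), put $m=\sqrt{3k_1L}$ and $\mu=k_1-m$. Since $r>k_2$, we have $k_1>2m$, so $m<\mu<r$. Also $r-k_2\le\mu-m$. Each of the two probabilities is therefore at most $\exp(-m^2/(3\mu))\le e^{-L}$.
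\end{proof}

The negative instances are random regular tournaments. The argument adapts that of Erd\H{o}s \cite{erdos} for tournaments with no small dominating set.

\begin{proposition}\label{prop:lower}
Let $r>k_2$, $n=2r+1$ and $s=2k_1+1$. Let $q$ be the probability that $s$ fair coins show fewer than $r-k_2$ heads. If $qn>3s^3\ln n$, then $r>\rho(k_1,k_2)$.
\end{proposition}

\begin{proof}
For each pair $\{j,-j\}$ of non-zero elements of $\mathbb Z_n$, put one of its two elements in a set $J$, by an independent fair coin. Let $T$ be the tournament on $\mathbb Z_n$ in which $v$ dominates $x$ when $x-v\in J$. It is $r$-regular.

Fix $S\subseteq\mathbb Z_n$ with $|S|=s$, and note that $s<n$ by the hypothesis. As $n$ is odd, at least $n-s^2$ vertices $v$ satisfy $2v\notin S+S$. Such a vertex lies outside $S$, and the $s$ arcs between $v$ and $S$ are decided by distinct coins. So $v$ has fewer than $r-k_2$ out-neighbours in $S$ with probability $q$.

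Two such vertices $v,v'$ use a common coin only if $v'=v+x'-x$ or $v'=x+x'-v$ for some $x,x'\in S$. For a given $v$, this holds for at most $2s^2$ vertices $v'$, including $v$ itself. We can thus choose greedily at least $(n-s^2)/(2s^2)$ of these vertices with pairwise disjoint sets of coins. The probability that every vertex outside $S$ has at least $r-k_2$ out-neighbours in $S$ is therefore at most
\[
\exp\Big(-\frac{q(n-s^2)}{2s^2}\Big)<n^{-s},
\]
because $q(n-s^2)>3s^3\ln n-s^2\ge2s^3\ln n$. There are at most $n^s$ sets $S$. So we may fix $T$ such that, for every set $S$ of size $s$, some vertex outside $S$ has fewer than $r-k_2$ out-neighbours in $S$.

Suppose that $(V_1,V_2)$ is a $(k_1,k_2)$-partition of $T$. The part $V_1$ induces a tournament of maximum out-degree at most $k_1$, so $|V_1|\le s$. Choose $S\supseteq V_1$ of size $s$. Some vertex outside $S$, and hence in $V_2$, has fewer than $r-k_2$ out-neighbours in $V_1$. It has more than $k_2$ out-neighbours in $V_2$, a contradiction.
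\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The function $\rho(k_1,k_2)$ is non-decreasing in $k_1$. Let $f(k_2)$ be the least $k_1<k_2$ with $\rho(k_1,k_2)\ge r$, and put $f(k_2)=k_2$ if there is none. We have $f(k_2)\ge1$ because $\rho(0,k_2)=k_2$. The two alternatives now follow from Theorem~\ref{thm:main}.

Proposition~\ref{prop:upper}(a) gives $f(k_2)\le\lceil e\ln(2er^2)\rceil-1\le2e\ln r+5$.

For the lower bound, let $n=2r+1$ and suppose that $0\le k_1\le\frac12\log_2r-2\log_2\log_2n-1$. In Proposition~\ref{prop:lower} we have $q=2^{-s}\ge2(\log_2n)^4/r$ and $s\le\log_2n$. Hence $qn>4(\log_2n)^4>3s^3\ln n$, and so $k_1<f(k_2)$.
\end{proof}

The same two propositions determine, up to a constant factor, how far $\rho$ falls below $k_1+k_2$ when $k_1$ is small compared with $k_2$.

\begin{corollary}\label{cor:order}
If $k_2$ is sufficiently large and $1\le k_1\le k_2^{1/8}$, then
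\[
\min\Big\{k_1,\tfrac13\sqrt{k_1\ln k_2}\Big\}\le k_1+k_2-\rho(k_1,k_2)\le\min\Big\{k_1,5\sqrt{k_1\ln k_2}\Big\}.
\]
\end{corollary}

\begin{proof}
The upper bound follows from $\rho\ge k_2$ and Proposition~\ref{prop:upper}(b). Indeed, $L=(2+o(1))\ln k_2$ for $k_2<r\le2k_2$, and $2\sqrt6<5$.

For the lower bound, let $j$ be the ceiling of the left-hand side, so that $j\le k_1$. Apply Proposition~\ref{prop:lower} with $r=k_1+k_2+1-j$. The standard estimate $2^{-s}\binom si\ge\exp(-(s-2i)^2/s)/(s+1)$, with $i=k_1-j$, gives
\[
q\ge\frac{\exp(-(2j+1)^2/s)}{s+1}\ge\frac{k_2^{-1/3}}{s+1},
\]
since $(2j+1)^2/s\le(\frac29+o(1))\ln k_2$. Now $n>k_2$, while $3s^3(s+1)\ln n=O(k_2^{1/2}\ln k_2)$. So the hypothesis of the proposition holds for large $k_2$, and $\rho\le k_1+k_2-j$.
\end{proof}

\section{Locating the threshold when $k_1=k_2$}\label{sec:equal}

For equal bounds, Proposition~\ref{prop:sum} can be improved by one.

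\begin{proposition}\label{prop:even}
For every $k\ge2$, there is a $2k$-regular digraph with no $(k,k)$-partition.
\end{proposition}

\begin{proof}
Let $m$ be the odd number in $\{k+1,k+2\}$ and put $t=2(m-k)-1\in\{1,3\}$. Take three cyclically ordered sets $B_1,B_2,B_3$ of size $m$. Each vertex of $B_i$ dominates all of $B_{i+1}$, with indices modulo $3$. It also dominates all other vertices of $B_i$ except its $t$ immediate predecessors. This digraph is regular of degree $2m-1-t=2k$.

Suppose that it has a good colouring. As $m$ is odd, two consecutive sets have the same majority colour. By symmetry, we may assume that $B_1$ and $B_2$ contain $x_1$ and $x_2$ vertices of colour $1$, where $x_1,x_2\ge(m+1)/2$. Let $v\in B_1$ have colour $1$, and let $g(v)$ be the number of vertices of colour $1$ among its $t$ immediate predecessors. Since $v$ is happy,
\begin{equation}\label{eq:g}
g(v)\ge x_1+x_2-1-k\ge m-k.
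\end{equation}
If $x_1=m$, then $g(v)=t$ and (\ref{eq:g}) gives $x_2\le m-k<(m+1)/2$, a contradiction. So we can choose $v$ of colour $1$ directly after a vertex of colour $2$, and then $g(v)\le t-1$.

If $t=1$, this already contradicts (\ref{eq:g}). If $t=3$, then $m\ge5$ and (\ref{eq:g}) forces $x_1=(m+1)/2$. Thus more than $m/3$ vertices of $B_1$ have colour $2$, and two of them are at cyclic distance at most $2$. The first vertex $v'$ of colour $1$ after these two has $g(v')\le1$, which again contradicts (\ref{eq:g}).
\end{proof}

\begin{corollary}
For every $r\ge3$, it is \NP-complete to decide whether an $r$-regular digraph has a majority $2$-colouring.
\end{corollary}

\begin{proof}
In an $r$-regular digraph, a majority $2$-colouring is a $(k,k)$-partition with $k=\lfloor r/2\rfloor$. We have $r>\rho(k,k)$ by Proposition~\ref{prop:sum} when $r$ is odd, and by Proposition~\ref{prop:even} when $r$ is even. Apply Theorem~\ref{thm:main}.
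\end{proof}

The next proof separates the bad events by colour, as McDiarmid \cite{mcdiarmid} did for hypergraph colouring.

\begin{proposition}\label{prop:twelve}
Every $12$-regular digraph has a $(10,10)$-partition.
\end{proposition}

\begin{proof}
Colour the vertices independently and uniformly. Let $A_{v,i}$ be the event that $v$ has colour $i$ and at most one of its out-neighbours has colour $3-i$. Its probability is $p=13/2^{13}$. Let $\Gamma(A_{v,i})$ consist of the events $A_{w,3-i}$ such that $N^+[w]$ meets $N^+[v]$. There are at most $13\cdot12+1=157$ of these.

Let $\cal S$ be a family of other events outside $\Gamma(A_{v,i})$, and fix the colours outside $N^+[v]$. This decides the events of $\cal S$ with second index $3-i$, and it does not change the probability of $A_{v,i}$. Both $A_{v,i}$ and the remaining events of $\cal S$ are increasing in the set of vertices of colour $i$. By Harris' inequality (see \cite{alonspencer}), conditioning on none of the latter occurring does not increase the probability of $A_{v,i}$. Averaging over the fixed colours shows that Lemma~\ref{lem:lll} applies, as $158ep<0.69$. A colouring avoiding all the events $A_{v,i}$ is good.
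\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Suppose that every $(k+2)$-regular digraph has a $(k,k)$-partition, and let $D$ be $(k+3)$-regular. By K\"onig's theorem, $D$ has a spanning $1$-regular subdigraph. Deleting its arcs leaves a $(k+2)$-regular digraph, and any $(k,k)$-partition of that digraph is a $(k+1,k+1)$-partition of $D$. Hence $\rho(k,k)\ge k+2$ implies $\rho(k+1,k+1)\ge k+3$.

Let $\kappa$ be the largest $k$ with $\rho(k,k)<k+2$. Proposition~\ref{prop:even} with $k=2$ gives $\kappa\ge2$, and Proposition~\ref{prop:twelve} gives $\kappa\le9$. The result follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Remarks and open questions}

By Theorem~\ref{thm:main}, a single negative instance proves hardness. Each case left open in Theorem~\ref{thm:second} is therefore an existence question. The smallest is the following, and a positive answer would give $\kappa=2$.

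\begin{question}
Does every $5$-regular digraph have a $2$-partition in which each vertex has at least two out-neighbours in the other part?
\end{question}

The two bounds in Theorem~\ref{thm:first} differ asymptotically by a factor of $4e\ln2$.

\begin{question}
Does $f(k)/\ln k$ tend to a limit, and if so, what is it?
\end{question}

Finally, Corollary~\ref{cor:order} does not cover equal bounds. In that case, Propositions~\ref{prop:upper} and~\ref{prop:even} give only $1\le2k-\rho(k,k)=O(\sqrt{k\ln k})$ for $k\ge2$.

\begin{question}
What is the order of magnitude of $2k-\rho(k,k)$?
\end{question}

\end{document}
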